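# Self-Trapping in Billiards with Spatial Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle that reflects elastically from its own trail is a minimal model of active matter with spatial memory. Simulations indicate that such a particle almost always traps itself at a point after travelling a finite distance. We prove that trapping at a point occurs for every non-singular trajectory in every simple polygon. In the equilateral triangle we prove that the lifetime is finite with probability one. The same holds in almost every convex polygon with prescribed angles, except possibly for particles trapped at their own starting point. We also determine the rate of collapse of a typical particle that has enclosed itself in a triangle: the distance left to travel after $n$ collisions is $\exp[-(1+o(1))(\ln n)^2/(1-\ln 2)]$.

**keywords: Active Matter | Memory | Mathematical Billiard | Self-Trapping | Continued Fractions**

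An organism or a droplet that leaves a trail stores its history in its surroundings. Slime moulds use their secretions to avoid ground already searched [1], and epithelial cells are guided by the footprints they deposit [2]. Self-propelled droplets are repelled by their chemical wake strongly enough to be caged by it [3], and transient self-trapping also appears in stochastic models of such droplets [4].

Albers, Delnoij, Schramma and Jalaal [5] reduced this behaviour to a deterministic rule, the Self-Avoiding Billiard (SAB), in which the trail acts as a mirror. From the shrinking of the accessible area, and from extensive simulations in regular polygons, they concluded that particles almost always reach an *arrested* state at a point after a finite lifetime. They also traced the longest lifetimes to zigzags between nearly parallel lines. To our knowledge, self-trapping has not been proved for any table. A decreasing area does not suffice, since nested domains may converge to a segment or to a region, and a convergent path may have infinite length. Here we ask whether arrest is inevitable and how fast it happens.

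Consider a simple polygon $\Omega$ and a particle that leaves $\mathbf x_0$ with unit speed in the direction $\phi_0$. It collides with the boundary or its trail at points $\mathbf x_1,\mathbf x_2,\dots$ and times $t_1,t_2,\dots$. The segment $l_n=[\mathbf x_{n-1},\mathbf x_n]$ meets its mirror at an angle $\theta_n\in(0,\pi/2]$, and we put $\beta_n=\pi/2-\theta_n$. The *cell* $P_n$ is the component of the interior of $\Omega$, minus $l_1\cup\dots\cup l_n$, that the particle enters at $\mathbf x_n$. Its area is $\tilde\Omega_n$, and the lifetime is $\mathcal L=\sum|l_n|$.

The rule gives no continuation if the particle hits a vertex of its cell or hits a mirror perpendicularly. We stop it there, with finite lifetime. All other trajectories are called *regular*.

**Theorem 1.** *In every simple polygon, every regular trajectory converges to a point $\mathbf x_f$, and the perimeter of $P_n$ tends to zero.*

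Neither convexity nor any condition on the angles is needed. The proof starts from the fact that the number of vertices of the cell never increases (appendix A). Eventually each segment removes a triangle, either ahead of the particle or behind it. Steps of the first kind cannot become arbitrarily grazing, and this forces the cell to collapse (appendix B). The only remaining source of infinite length is an endless series of nearly perpendicular zigzags (appendix C), which we exclude by a probabilistic argument (appendix D).

**Theorem 2.** *Fix any direction $\phi_0$.*

*(a) In the equilateral triangle, $\mathcal L<\infty$ for almost every $\mathbf x_0$.*

*(b) Fix the directions of the sides of a convex polygon. For almost every position of the sides and almost every interior point $\mathbf x_0$, either $\mathcal L<\infty$ or $\mathbf x_f=\mathbf x_0$. For almost every position of the sides and almost every launch point on the boundary, $\mathcal L<\infty$. For triangles, both statements hold for every position of the sides.*

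Part (a) proves the finite lifetime for the principal example of [5].

Once the cell is a triangle it remains one, and its angles follow a continued-fraction algorithm. This happens with positive probability: in the equilateral table it suffices that $\theta_1<\pi/6$. The algorithm gives a law of collapse that does not depend on the table (appendix E).

**Theorem 3.** *Let $\Omega$ be a regular $\mathcal N$-gon with $\mathcal N\in\{3,4,6,8,12,16\}$, or a simple polygon whose side directions lie outside a certain null set. For almost every $\phi_0$ and every $\mathbf x_0$, if the trajectory is regular and one of its cells is a triangle, then $\mathcal L<\infty$ and*
$$\lim_{n\to\infty}\frac{\ln(\mathcal L-t_n)}{(\ln n)^2}=-\frac1{1-\ln2},\qquad \lim_{n\to\infty}\frac{\ln\tilde\Omega_n}{(\ln n)^2}=-\frac2{1-\ln2}.$$

The collapse is therefore faster than any power of $n$ and slower than any exponential. The triangle becomes a needle whose apex angle is repeatedly multiplied by approximately $2U$, with $U$ uniform on $(0,1)$, and $\mathbb E\ln 2U=\ln2-1$. This resembles the metric theory of Pierce expansions [6], with an extra factor of two supplied by the reflection law.

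Several questions remain open. Theorem 1 covers all the tables simulated in [5], but Theorem 2(b) does not exclude that the regular polygons with $\mathcal N\ge4$ lie in its null set. Outside the equilateral triangle, we do not know whether the lifetime is almost surely finite on the event $\mathbf x_f=\mathbf x_0$. We also do not know whether almost every trajectory enters a triangle, or whether any regular trajectory has infinite length. The cutting rules below may help with these questions, and with the trapping patterns observed in [5].

## SUPPLEMENTARY MATERIALS

### A. Cutting rules

Each cell is a simply connected polygonal domain. If $\mathbf x_0$ is an interior point, $l_1$ is a slit. Its two sides count as two edges, and its *tip* $\mathbf x_0$ counts as a vertex of interior angle $2\pi$. Let $\epsilon_v$ be $\pi$ minus the interior angle at the vertex $v$. These exterior angles are less than $\pi$ and sum to $2\pi$.

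Name the vertices of $P_n$ cyclically $\dots,z,a,b,c,d,\dots$, with $a=\mathbf x_{n-1}$ and $b=\mathbf x_n$. Then $\epsilon_b=\theta_n$, and $l_{n+1}$ leaves $b$ at the angle $\theta_n$ to the edge $bc$. It splits a cell with $k$ vertices into two pieces with $k+3$ vertices in total. The particle stays in the piece that is obtuse at $\mathbf x_{n+1}$. Hence $k$ never increases, and it is preserved exactly when the discarded piece is a triangle.

From some time on, $k$ is therefore constant and each step has one of two types. With $\theta=\theta_n$ and $\theta'=\theta_{n+1}\in(0,\pi/2)$, the angle sum of the discarded triangle gives

$$\mathrm S:\quad c\text{ is discarded},\quad \mathbf x_{n+1}\in cd,\quad \epsilon_b\to2\theta,\quad \theta'=\epsilon_c-\theta;\tag{1}$$
$$\mathrm Z:\quad a\text{ is discarded},\quad \mathbf x_{n+1}\in za,\quad \epsilon_b\to\pi-\theta,\quad \theta'=\epsilon_a+2\theta-\pi.\tag{2}$$

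A Z step reverses the cyclic naming. We regard the new vertex as the discarded one slid along an edge, so the $k$ vertices keep their identities.

Consecutive Z steps form a zigzag between the two fixed lines through $za$ and $bc$. Each adds the same amount $\alpha=\epsilon_a+\theta-\pi$ to $\theta$. If $\alpha\ne0$, the lines meet at a point $o$. Unfolding the wedge [7] shows that the lines of all segments of the zigzag, including the incoming one, have the same distance $H$ from $o$. Thus
$$|\mathbf x_j-o|=H/\sin\theta_j.\tag{3}$$
Every zigzag is finite, because either $\theta$ changes at a constant rate or the particle drifts steadily along a channel.

So the set $\mathcal S$ of times at which an S step starts, once $k$ is constant, is infinite. The steps from one $n\in\mathcal S$ to the next, $n'$, form a *block*. A block changes only the vertices $b$ and $c$, and it preserves $\epsilon_b+\epsilon_c$.

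### B. Convergence to a point

**Lemma 1.** $\inf_{n\in\mathcal S}\theta_n>0$.

*Proof.* Suppose not, and call a vertex $\eta$-*flat* if its exterior angle lies in $(0,\eta)$. Let $r\ge1$ be the largest integer such that, for every $\eta>0$, there are arbitrarily late times in $\mathcal S$ with at least $r$ such vertices. By maximality there is $\delta<\min(\pi/10,\pi/k)$ such that, at all late times in $\mathcal S$, at most $r$ vertices are $\delta$-flat.

Put $K=(k+2)4^k$ and take $\eta<\delta/(2K)$. Choose a late time in $\mathcal S$ with $r$ vertices that are $\eta$-flat, and mark them.

Consider a block with $\theta=\epsilon_b<\delta$. By (1) and (2), a first Z step would produce the angle $2\epsilon_c-\pi$, so it requires $\epsilon_c>\pi/2$. This angle is less than $2\theta$, because $\epsilon_c-\theta<\pi/2$. A second Z step would produce an angle less than $4\theta-(\pi/2-\theta)<0$, which is impossible. So the block does one of two things.

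- It *passes*: $b$ is left with the angle $2\theta$, and the particle is at $c$ with the angle $\epsilon_c-\theta$. This is the only option when $c$ is $\delta$-flat.
- It *turns*: the particle is again at $b$, facing the other way, with an angle less than $2\theta$. The vertex $c$ is left with an angle in $(\pi/2,\pi/2+\theta)$.

Suppose the particle is at a marked vertex. This vertex lies in a maximal run of marked vertices, bounded by unmarked vertices $u$ and $v$. These are distinct because $\pi+k\delta<2\pi$. Until the particle passes out of the run, each block at most doubles the largest marked angle and preserves
$$\Sigma=(\epsilon_u-\pi/2)+(\epsilon_v-\pi/2)+\sum_{w\text{ in the run}}\epsilon_w .$$
Within $2k$ blocks the particle has either left the run or turned at both $u$ and $v$. In the second case $\Sigma<K\eta$, and all terms of $\Sigma$ remain positive until the particle leaves. In both cases the marked angles stay below $2K\eta<\delta$, up to and including the block in which it leaves.

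If the particle never leaves, $\Sigma$ is a positive constant, and the marked vertices are the only $\delta$-flat ones. By the definition of $r$, for any $\eta'>0$ they are all $\eta'$-flat at some later time in $\mathcal S$. Repeating the estimate gives $\Sigma<K\eta'$, a contradiction.

Otherwise the particle is at some time at an unmarked vertex while all $r$ marked vertices are $\delta$-flat. The first later block to change a marked vertex would have $b$ unmarked and $c$ marked. By (1), $\epsilon_b<\epsilon_c<\delta$, giving $r+1$ vertices that are $\delta$-flat. So the marked angles never change again, and no other vertex becomes $\delta$-flat at a time in $\mathcal S$. This contradicts $r\ge1$. ∎

*Proof of Theorem 1.* Let $\theta_n\ge\delta>0$ on $\mathcal S$. At each time in $\mathcal S$ after the first, we also have $\epsilon_a\ge\delta$, by (1) and (2).

The block from $n$ to $n'$ replaces three consecutive pieces of boundary by the edge $l_{n'}$. They are a part of $ab$ of length $s_1\ge0$, the edge $bc$ of length $f_n$, and a part of $cd$ of length $s_2$. The first and third make angles in $[\delta,\pi)$ with the new edge, since these are its exterior angles. Projecting onto the new edge gives
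$$|l_{n'}|\le f_n+(s_1+s_2)\cos\delta.$$
So the perimeter drops by at least $(1-\cos\delta)(s_1+s_2)$. The sine rule in the first discarded triangle gives $s_2\ge f_n\sin\delta$. Hence $\rho_n=s_1+f_n+s_2$ satisfies
$$\sum_{n\in\mathcal S}\rho_n<\infty.\tag{4}$$
All collisions of the block lie on these three pieces, so the whole block stays within $\rho_n$ of $\mathbf x_n$. The trajectory therefore converges to a point $\mathbf x_f$.

The vertices that move infinitely often form an arc of at least two vertices, and they all tend to $\mathbf x_f$. If every vertex moves infinitely often, the proof is complete.

Otherwise fix a cell $P$ after which the other vertices never move. The two ends of the arc slide along two distinct edges of $P$, towards the fixed endpoints of those edges. Their distance measured inside $P$ tends to zero, since the length of the arc does. Distinct edges approach each other inside $P$ only at a common vertex, so the two fixed endpoints are the same vertex. Thus exactly one vertex is fixed, it is located at $\mathbf x_f$, and the perimeter again tends to zero. ∎

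In particular, **if the tip is never removed, then $\mathbf x_f=\mathbf x_0$.**

### C. Length of the zigzags

**Lemma 2.** *The lifetime is finite if $\inf_{n\in\mathcal S}\beta_n>0$, or if some cell is a triangle.*

*Proof.* The first segment of a block has length at most $\rho_n$. Let $\ell$ be the length of the rest of the block, which runs from $\mathbf x_{n+1}$ to $\mathbf x_{n'}$. Put $\beta=\beta_{n+1}$ and $\beta'=\beta_{n'}$.

If $\alpha\neq0$, unfolding gives $\ell=H|\tan\beta-\tan\beta'|$, while (3) gives $H|\sec\beta-\sec\beta'|\le\rho_n$. Hence
$$\ell\le\rho_n\,\frac{\cos\frac12(\beta-\beta')}{\sin\frac12(\beta+\beta')}\le\frac{\rho_n}{\sin(\beta'/2)}.$$
If $\alpha=0$, the drift along the channel is $\ell\sin\beta'\le\rho_n$, and the same bound holds. With (4), this proves the first claim.

In a triangle, $\alpha>0$ and $o$ is the vertex $c$ throughout the zigzag. Then
$$\ell\le H\tan\beta\le|\mathbf x_{n+1}-o|\le\rho_n+f_{n'}\le\rho_n+\rho_{n'},$$
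and (4) applies again. ∎

### D. Almost sure finiteness of the lifetime

For an edge $e$, let $h_e$ be the signed distance from the origin to its line, positive when the origin is on the inner side. At any step, whether or not it discards a triangle, the reflection law gives
$$h_{\rm new}=\begin{cases}2\cos\theta\,h_{bc}-h_{ab}&\text{if }bc\text{ is discarded},\\ h_{ab}-2\cos\theta\,h_{bc}&\text{if }ab\text{ is discarded}.\end{cases}\tag{5}$$

Convex $k$-gons with given edge directions, taken up to translation, form an open cone of dimension $k-2$. The next lemma compares volumes in such cones, as in Kerckhoff's analysis of interval exchanges [8].

**Lemma 3.** *Fix $k\ge4$, the edge directions and the incoming edge $ab$. The convex $k$-gons from which the particle makes only S and Z steps and has infinite lifetime form a null set.*

*Proof.* For such a polygon, Lemmas 1 and 2 give $\theta_n\ge\delta>0$ on $\mathcal S$ and $\inf_{\mathcal S}\beta_n=0$. Put $\kappa=\sin(\delta/2)$.

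*Sharp vertices.* An S step leaves a vertex of interior angle $\iota=2\beta_n$. Suppose $\iota\le\delta/2$ and the next step is not Z. The vertex can then be discarded only as the vertex $c$ of a later S step, where $\theta+\theta'=\pi-\iota$.

A Z step after that one would produce the angle $\pi-2\iota>\pi/2$. So an S step follows, which requires $\epsilon_d>\theta'$. Hence $\epsilon_b+\epsilon_c+\epsilon_d>2\pi-2\iota$. Since the cell is convex and $a\ne d$, this gives $\epsilon_a<2\iota\le\delta$, a contradiction. The sharp vertex therefore stays forever, which can happen only finitely often.

It thus suffices to fix rational $\delta$ and $\beta^*<\kappa/4$, and to show that the following set $E$ is null. A polygon belongs to $E$ if its word in S and Z is infinite and

- $\theta_n\ge\delta$ for all $n\in\mathcal S$;
- infinitely many S steps have $\beta_n<\beta^*$;
- each of these steps is followed by a Z step.

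The word determines all angles, so it determines membership in $E$.

*Conditional measure.* Measure a dilation-invariant set of polygons by the volume of its part with perimeter less than 1. Fix a finite word that can be continued within $E$ and ends with an S step at a time $n$ with $\beta_n<\beta^*$.

Every step can be undone by gluing back a triangle with known angles. So the polygons following this word correspond, by a linear isomorphism, to the whole cone $\mathcal K$ of convex polygons with the edge directions of $P_{n+1}$. The initial perimeter becomes a linear function $q$ on $\mathcal K$. Solving (5) for the discarded edge gives positive coefficients, so $q$ is a positive combination of the $h_e$. In particular, $q$ is monotone under inclusion. Let $E'\subset\mathcal K$ correspond to $E$.

*The next zigzag.* Let $P\in E'$, with its vertices named at time $n+1$. The interior angle at $a$ is $2\beta_n$, and the coming zigzag has $\alpha=\theta_{n+1}-2\beta_n$. If $\alpha\le0$, it ends with an angle at most $2\beta_n<\delta$, which is excluded. So $\alpha>0$, the polygon $P$ lies in the triangle $abo$, and $H=|oa|\sin2\beta_n$.

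The last angle of the zigzag is at least $\delta$. All its angles exceed $\alpha$, so the last but one exceeds $\delta/2$. By (3), the chain of $k-3$ edges from $c$ to $z$ lies at distance less than $H/\kappa$ from $o$.

Let $LP$ be obtained from $P$ by contracting this chain towards $o$ by the factor $\kappa$, keeping the other three lines. In the linear coordinates given by $H$ and the $k-3$ edge lengths of the chain, $L$ is diagonal. It maps $\mathcal K$ into itself and has determinant $\kappa^{k-3}$.

In $LP$ the chain lies at distance less than $H$ from $o$, so the zigzag cannot reach it. No S step can end the zigzag, and hence $LP\notin E'$.

Moreover, $|oz|<H/\kappa\le|oa|/2$. So $P$ contains the triangle $abo$ scaled by $1/2$ about $a$. Since $LP$ lies in $abo$, we get $q(LP)\le2q(P)$.

Consequently $L$ maps $E'\cap\{q<1/2\}$ into $(\mathcal K\setminus E')\cap\{q<1\}$. The conditional probability of $E$, given our finite word, is therefore at most
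$$\left(1+\kappa^{k-3}2^{2-k}\right)^{-1}<1.$$
This bound holds at infinitely many times for every point of $E$. By Lévy's zero–one law [9], the conditional probabilities tend to 1 almost everywhere on $E$. So $E$ is null. ∎

Now let $\Omega$ be convex, and fix $\phi_0$ and the directions of its $\mathcal N$ sides. Take as parameters the $\mathcal N+1$ positions of the sides and of the line through $l_1$. An *itinerary* records which edges are hit and which pieces are kept. For each finite itinerary the angles are fixed, and by (5) the $h_e$ are linear functions of the parameters. The next lemma uses a count of sign changes in the manner of Cauchy [10].

**Lemma 4.** *If $P_n$ is convex, its functions $h_e$ are linearly independent.*

*Proof.* Suppose $\sum w_eh_e\equiv0$ with $w\ne0$. Substituting (5) repeatedly gives a relation among the edges of each earlier cell.

Read forwards, one step changes the cyclic list of coefficients in three ways. It deletes zeros, multiplies one entry by a positive number, and adds a positive multiple of that entry to a neighbour. None of these operations increases the number of sign changes around the cycle, and the zero list stays zero.

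For a launch from the boundary, the edges of $P_1$ satisfy no nonzero relation, and we are done. For an interior launch, the relations come only from the two sides of the slit and the two halves of the first wall hit. Starting from the tip, their coefficients are $(\mu,\nu,0,\dots,0,-\nu,\mu)$, with at most two sign changes. So the positive and the negative $w_e$ occupy disjoint arcs of the boundary of $P_n$.

Place the origin inside $P_n$, and let $\mathbf p_e$ be the vertices of its polar polygon. The relation holds for all translates of the configuration, which gives $\sum w_eh_e=0$ and $\sum w_eh_e\mathbf p_e=0$, with all $h_e>0$. So the convex hull of the $\mathbf p_e$ with $w_e>0$ meets that of the $\mathbf p_e$ with $w_e<0$. This is impossible for disjoint arcs of vertices of a convex polygon. ∎

*Proof of Theorem 2(b).* The tip is the only possible reflex vertex of a cell. If it is never removed, then $\mathbf x_f=\mathbf x_0$. Otherwise, and always for a launch from the boundary, the cells are eventually convex with a constant number $k$ of vertices.

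If $k=3$, Lemma 2 applies. If $k\ge4$, Lemma 4 shows that the linear map from parameters to cells is onto, so the null set of Lemma 3 has a null preimage. There are only countably many finite itineraries, and the first two statements follow. Triangles with given side normals differ only by translation and dilation, so the last statement follows from Fubini's theorem. ∎

*Proof of Theorem 2(a).* It remains to treat trajectories that keep the tip. The cell $P_1$ has six vertices. A cell containing the tip has at least five, because its other exterior angles sum to $3\pi$.

Suppose $k=6$ forever, and put $\tau=\theta_1-\pi/3$. In $P_1$ we have $\epsilon_b\in\pi/3+\tau\mathbb Z$, and all other exterior angles, apart from that of the tip, lie in $2\pi/3+\tau\mathbb Z$. Rules (1) and (2) preserve this property. So $\theta_n$ takes only finitely many values in $(0,\pi/2)$, and Lemma 2 gives $\mathcal L<\infty$.

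Suppose $k=5$ eventually. If $c$ is the tip, an S step is impossible. Otherwise $\epsilon_a+\epsilon_b+\epsilon_c>2\pi$, so the two values of $\theta'$ in (1) and (2) sum to more than $\pi$. In either case the angles allow at most one type of step.

Thus the line through $l_1$ and the itinerary up to the first cell with $k=5$ determine all later collisions. They therefore determine $\mathbf x_f=\mathbf x_0$. Each line in the direction $\phi_0$ contains only countably many such starting points, so these points form a null set. ∎

### E. Collapse in a triangle

In a triangular cell, let $A$ and $C$ be the interior angles at $a$ and $c$, and let $B=\beta_n$. Measure all three in units of $\pi/2$, so that $A+B+C=1$. We call $(A,B,C)$ the *state*. Rules (1) and (2) become
$$(A,B,C)\mapsto\begin{cases}(A+C,\;B-C,\;C),&B>C\quad(\mathrm Z),\\(2B,\;C-B,\;A),&B<C\quad(\mathrm S).\end{cases}\tag{6}$$

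Suppose $C<1/2$ and $B=jC+R$, with $j\ge0$ an integer and $0<R<C$. The particle then makes a *round*, consisting of $j$ steps Z followed by two steps S. Its effect is
$$(A,B,C)\mapsto(2C-2R,\;1-2C,\;2R).\tag{7}$$

Put $\lambda=1-\ln2$. Let $G$ be the set of states whose orbit is eventually a sequence of rounds, indexed by $i$, with
$$\ln C_i\sim-\lambda i,\qquad\ln(C_i-R_i)\sim-\lambda i.\tag{8}$$

**Lemma 5.** *On any line of states with rational direction, almost every state with a regular orbit belongs to $G$.*

*Proof. Step 1.* Call a segment of states *standard of size $X$* if $C$ runs through $(0,X)$ on it and $1-B\le8X$. We show that at least half of it lies in $G$ when $X$ is small.

The ratio $B/C$ is monotone on the segment and tends to infinity as $C\to0$. Its integer values cut the segment into *complete* pieces, on which it runs through a full interval $(j,j+1)$, and at most one incomplete piece. On the incomplete piece $B/C<1/X+1$, so its relative length is $O(X)$.

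On a complete piece, $C$ varies by a factor $1+O(X)$. The affine functions $R$ and $C-R$ vanish at opposite ends of the piece. By (7), a round maps the piece affinely onto a standard segment of size $2C(1+O(X))$.

Choose a point uniformly and follow it through these segments, of sizes $X_0,X_1,\dots$. Stop if it falls in an incomplete piece or if the size exceeds a fixed small constant. Given the earlier pieces, $U_i=C_i/X_i$ is uniform on $(0,1)$, and
$$X_{i+1}=2U_iX_i\,(1+O(X_i)).$$
Since $\mathbb E\sqrt{2U_i}=2\sqrt2/3<0.95$, we obtain
$$\mathbb E\big[\sqrt{X_i};\ \text{not yet stopped}\big]\le0.95^i\sqrt{X_0}.$$
By Markov's inequality and the bound on incomplete pieces, the probability of ever stopping is $O(\sqrt{X_0})$. If we never stop, then $\sum X_i<\infty$ almost surely.

Set $X_{i+1}=2X_i$ on the incomplete piece. Until stopping, the increments $\ln(X_{i+1}/X_i)$ have conditional mean $-\lambda+O(X_i)$ and bounded conditional variance. The strong law for martingale differences [9] gives $\ln X_i\sim-\lambda i$, and hence the first part of (8).

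The inequality $C_i-R_i<C_i/i^2$ holds on a fraction $O(i^{-2})$ of each complete piece. The Borel–Cantelli lemma gives the second part of (8).

*Step 2.* Call a segment of states *rooted* if one endpoint has $B=0$ and $0<C\le1/3$. We show that $G$ occupies at least a fixed fraction $c_0>0$ of every rooted segment.

Keep the first $1/24$ of the segment, where $C\le3/8$. There $B/C$ increases from zero, so its integer values cut this part into pieces that each begin with $R=0$. A round maps each piece to a segment on which $B\ge1/4$ and $C$ runs through some interval $(0,X)$ with $X<1$.

Keep the part with $C<\varepsilon X$, for a fixed small $\varepsilon\le1/4$. Its incomplete piece satisfies $B/C<1/(\varepsilon X)+1$, and hence $C>\varepsilon X/5$. So complete pieces cover at least one fifth of this part. On each of them $C$ varies by a factor at most 8, so the next round turns it into a standard segment of size at most $2\varepsilon$. Step 1 gives $c_0=\varepsilon/240$.

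*Step 3.* Parametrize the line so that $(\dot A,\dot B,\dot C)$ is a nonzero integer vector, with sum zero. A *cylinder* is the interval of parameters that follow a given finite word.

The maps (6) are invertible and have integer coefficients. After two consecutive S steps, $\dot A$ and $\dot C$ are even, and therefore so is $\dot B$. Every infinite word contains infinitely many pairs SS, because every zigzag is followed by one. So the derivative vector stays nonzero and becomes divisible by arbitrarily high powers of 2. As the states are bounded, the cylinders along any infinite word shrink to a point.

A step cuts a cylinder into at most two parts, at a state $(1-2C,C,C)$. The images of these parts have the endpoints $(1-C,0,C)$ and $(2C,0,1-2C)$. One of $C$ and $1-2C$ is at most $1/3$, so at least one of the two images is rooted.

Consider a regular point that lies in only finitely many cylinders with rooted image. From some cylinder on, it always takes the unique non-rooted part at each cut. That cylinder determines the point, so there are only countably many such points.

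Every other regular point lies in arbitrarily short intervals of which $G$ occupies a fraction at least $c_0$. The Lebesgue density theorem completes the proof. ∎

*Proof of Theorem 3.* Reflection in a line of direction $\omega$ sends the direction $\phi$ to $2\omega-\phi$. Modulo $\pi$, the direction of every edge is therefore an integer combination of $\phi_0$ and the side directions. The state of the first triangular cell is given by one of countably many affine formulas in these variables, and the formulas do not involve positions.

An angle of a triangle is nonzero modulo $\pi$, so each formula depends on at least one variable. Lemma 5, applied in that variable, and Fubini's theorem show that the state lies in $G$ for almost all side directions and almost every $\phi_0$.

For a regular $\mathcal N$-gon, measure directions from one side and put $g=\mathcal N/\gcd(\mathcal N,4)$. By induction, each trail segment has direction in $m\phi_0+(\pi/g)\mathbb Z$ with $m$ odd, whereas the sides of the table have $m=0$.

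If the formula for the state did not depend on $\phi_0$, all three edges would be trail segments with the same $m$. The triangle would be obtuse, with all angles multiples of $\pi/g$, which requires $g\ge5$. The listed values of $\mathcal N$ have $g\le4$, so Lemma 5 applies with $\phi_0$ as the parameter.

It remains to deduce the limits from (8). Return to radians, and let $H_i$ be the distance from $c$ to the line $ab$ at the start of round $i$. The Z steps preserve this distance. By (3) and the sine rule, the segment of the first S step has length
$$D_i=\frac{H_i\sin C_i}{\cos R_i\,\cos(C_i-R_i)}.$$
The second S step leaves at the angle $2(C_i-R_i)$ to this segment, whose starting point is the new vertex $c$. Hence
$$H_{i+1}=D_i\sin2(C_i-R_i)=\frac{2H_i\sin C_i\,\sin(C_i-R_i)}{\cos R_i}.$$
By (8), $\ln(H_{i+1}/H_i)\sim-2\lambda i$, so $\ln H_i\sim-\lambda i^2$.

At the start of round $i$, the three angles of the cell are $e^{-O(i)}$ or larger, by (7) and (8). Its diameter is thus $H_ie^{O(i)}$ and its area is $H_i^2e^{O(i)}$. The round contains $\lfloor B_i/C_i\rfloor+2=e^{\lambda i+o(i)}$ segments. Each is no longer than the diameter, and one has length $D_i\ge H_i\sin C_i$. So the round has total length $e^{-\lambda i^2+o(i^2)}$.

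If collision $n$ belongs to round $i$, we conclude that
$$\ln n\sim\lambda i,\qquad\ln(\mathcal L-t_n)\sim-\lambda i^2,\qquad\ln\tilde\Omega_n\sim-2\lambda i^2 .$$
Eliminating $i$ gives both limits. ∎
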